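\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate,bm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\i{\bm i}
\def\j{\bm j}
\def\bk{\bm k}
\def\fa{\mathfrak a}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\cO{\mathcal O}
\def\cJ{\mathcal J}

\title[From Polynomial Equations to Lipschitz Equivalence]{From Real Polynomial Equations to Lipschitz Equivalence of Dust-like Self-similar Sets}
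\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K,F$ be dust-like self-similar sets. When their contraction ratios are commensurable, a short algebraic criterion decides whether they are Lipschitz equivalent. We show that the classification becomes intractable as soon as two independent scales are allowed. Working on the line with ratios of the form $2^{-a}3^{-b}$, we prove two results: (1) every system of polynomial equations with integer coefficients can be converted in polynomial time into a pair $K,F$, each a Lipschitz image of the other, that are Lipschitz equivalent exactly when the system has no real solution; (2) there are Lipschitz equivalent pairs of size $n$ between which every bi-Lipschitz bijection has constant at least $\exp\exp\exp(n^c)$. In particular, unless $\mathsf P=\mathsf{NP}$, the classification problem of Falconer and Marsh has no solution that can be checked in polynomial time.
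\end{abstract}
\maketitle

\section{Introduction}

A self-similar Cantor set is described by finitely many numbers, and one would like to read from these numbers whether two such sets have the same metric geometry. Two sets $A,B\subset\R^d$ are \emph{Lipschitz equivalent} if some bijection $f:A\to B$ satisfies
\[
 C^{-1}|p-p'|\le |f(p)-f(p')|\le C|p-p'|,\quad \forall p,p'\in A,
\]
with $C\geq1$. The least such $C$ is the \emph{bi-Lipschitz constant} of $f$. The attractor $K$ of an iterated function system (IFS) $\{\varphi_i\}_{i\in I}$ of similitudes is \emph{dust-like} if $\#I\geq2$ and the pieces $\varphi_i(K)$ are disjoint. Its Lipschitz class then depends only on the list of contraction ratios \cite{RRX06}. The rank of the multiplicative group generated by these ratios is called the \emph{rank} of the IFS.

The search for an algebraic classification began with Falconer and Marsh \cite{FM92}, who obtained necessary conditions in terms of the semigroups and fields attached to the ratios. Rao, Ruan and Wang \cite{RRW12} settled the two-branch case and the case where both systems have full rank, and Rao and Zhang \cite{RZ15} treated coplanar systems. Xi \cite{Xi10} characterized equivalence in general by the existence of a common graph-directed structure, with no bound on its size. In rank one, that is, for commensurable ratios, Xi and Xiong found a complete answer.

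\begin{theorem}[\cite{XX21}]\label{thm:xx}
Let $K,F$ be dust-like self-similar sets whose ratios generate the groups $r^{\Z}$ and $\widetilde r^{\,\Z}$, where $0<r,\widetilde r<1$. They are Lipschitz equivalent if and only if they have the same Hausdorff dimension $s$, $\log r/\log\widetilde r\in\Q$ and $\Z[r^s]=\Z[\widetilde r^{\,s}]$.
\end{theorem}

A second line of work compares equivalence with the existence of Lipschitz surjections. Balka and Keleti \cite{BK24} showed that a Lipschitz surjection between dust-like sets of equal dimension forces equivalence when the domain is homogeneous. Ruan and Xiao \cite{RX25} proved the same for a homogeneous target, and gave a commensurable counterexample without homogeneity. G\'asp\'ar \cite{Gas26} then characterized the existence of surjections when one system is commensurable. Thus, in rank one, the step from surjection to equivalence amounts to comparing two rings of algebraic numbers. For arbitrary ratios, Rao, Ruan and Wang posed the following problem.

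\begin{question}[{\cite[Section 3]{RRW13}}]\label{que}
Given two lists of contraction ratios, how can one determine by an algorithm whether the corresponding dust-like sets are Lipschitz equivalent?
\end{question}

Our first result shows that any answer must contain a decision procedure for real algebraic geometry. This happens already in rank two, and even when Lipschitz surjections exist in both directions.

\begin{theorem}\label{thm:main1}
There is a polynomial-time algorithm which, given a finite system $\Sigma$ of polynomial equations with integer coefficients, lists the maps of two IFSs on $\R$ with rational coefficients and with all ratios of the form $2^{-a}3^{-b}$. Their attractors $K,F$ are dust-like and have the following properties.
\begin{enumerate}
\item Each of $K,F$ is a Lipschitz image of the other, and their ratios generate the same multiplicative semigroup.
\item $K$ and $F$ are Lipschitz equivalent if and only if $\Sigma$ has no real solution.
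\end{enumerate}
\end{theorem}

By (1), the two sets share their dimension $s$ and the ring generated by the $s$-th powers of their ratios. So the invariants of \cite{FM92} and of Theorem~\ref{thm:xx} never distinguish them. Recall that $\exists\R$ is the class of problems reducible in polynomial time to the real solvability of polynomial systems. It contains $\mathsf{NP}$, and $\forall\R$ denotes the class of complementary problems.

\begin{corollary}
Lipschitz equivalence of dust-like self-similar sets is $\forall\R$-hard, hence $\mathsf{coNP}$-hard, already in rank two. It cannot be decided in polynomial time unless $\mathsf P=\mathsf{NP}$, and it has no certificates of polynomial size that are verifiable in polynomial time unless $\mathsf{NP}=\mathsf{coNP}$.
\end{corollary}

The second result involves no complexity assumption. It shows that an equivalence may exist only with enormous distortion.

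\begin{theorem}\label{thm:main2}
There is $c>0$ such that for every large $n$ one can find Lipschitz equivalent dust-like self-similar sets $K,F\subset[0,1]$ of diameter $1$ with the following properties.
\begin{enumerate}
\item Each set is generated by at most $n$ maps, with ratios $2^{-a}3^{-b}$, $0\leq a,b\le n$, and its first-level pieces are at least $1/(2n)$ apart.
\item Every bi-Lipschitz bijection from $K$ to $F$ has constant at least $\exp\exp\exp(n^c)$.
\end{enumerate}
\end{theorem}

These are lower bounds for Question~\ref{que}. We do not determine whether an algorithm with unrestricted running time exists for all lists of ratios.

We briefly describe the argument. The ratio $2^{-a}3^{-b}$ is recorded as the monomial $x^ay^b$. In both of our systems, the monomials free of $y$ are powers of $x^9$, and for small $b$ only prescribed residues of $a$ modulo $9$ occur. The image of a cell of $K$ under a bi-Lipschitz map then has a discrepancy, which describes how its mass is distributed among these residues. The difference between the two systems creates new discrepancy at every subdivision, and the sets are equivalent exactly when it can be kept bounded. We show that the obstructions to boundedness are total orders on the group of discrepancies. The residues are chosen so that ratios of suitable elements in such an order solve $\Sigma$.

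Several ingredients come from earlier work. The finite-state construction of maps follows \cite{RRX06,Xi10}, and the analysis of a given map starts from the measure-preserving property in \cite{CP88,XR08,RRW12}. The $y$-free part of our construction uses the rings $\Z[\sqrt5]\subsetneq\Z[\frac{1+\sqrt5}2]$, as does the commensurable example in \cite{Gas26}. We apply P\'olya's theorem in the manner of Handelman \cite{Han85}. Lemma~\ref{lem:balance} combines the compactness of the space of orders \cite{Sik04} with an argument in the spirit of balancing games \cite{Spe77,Bar79}. Encoding equations by ratios goes back to von Staudt and Mn\"ev \cite{Mne88}, and we use the normal form of \cite{AAM22}.

Section 2 collects the preliminary lemmas. Section 3 constructs $K$ and $F$. Sections 4 and 5 prove the two directions of Theorem~\ref{thm:main1}(2), the latter in a quantitative form. Section 6 gives the example that establishes Theorem~\ref{thm:main2}.

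\paragraph{{\bf Notation}} We let $\N=\{0,1,2,\ldots\}$. Monomials have coefficient $1$, and the \emph{terms} of a polynomial with coefficients in $\N$ are its monomials listed with multiplicity. Inequalities between polynomials are coefficientwise, and $\deg$ is the total degree. For $m=x^ay^b$ put $|m|=2^{-a}3^{-b}$. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to constant factors.

\section{Preliminaries}

\subsection{Polynomials and cells}
Let $P=\sum_{i\in I}m_i\in\N[x,y]$ have at least two terms, no constant term, and $P(\frac12,\frac13)\le\frac12$. We attach to $P$ the IFS of increasing similitudes with ratios $|m_i|$ whose images of $[0,1]$ run from $0$ to $1$ with equal gaps. The gaps have length at least $1/(2\#I)$. Let $K$ be the attractor, and let $F$ be attached in the same way to $Q=\sum_{j\in J}n_j$.

For a word $\i=i_1\cdots i_k$, put $m_{\i}=m_{i_1}\cdots m_{i_k}$. The corresponding \emph{cell} $K_{\i}$ has diameter $|m_{\i}|$. We write $\j\succeq\i$ if $\i$ is a prefix of $\j$. A \emph{cut} of an alphabet is a finite set of non-empty words containing exactly one prefix of every infinite word. The cells $F_{\j}$ and monomials $n_{\j}$ are defined likewise. The \emph{weight} of a finite disjoint family of cells is the sum of their monomials. Two decompositions of a subset of $F$ into cells have a common refinement, so their weights are congruent modulo $1-Q$.

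For $V\in\N[x,y]$ and $t\in\Z$, let $[V]_t$ be obtained by repeatedly replacing each term $m$ of degree less than $t$ by $mQ$. Geometrically, this subdivides cells of $F$. The operation is additive, $[mV]_t=m[V]_{t-\deg m}$ for a monomial $m$, and $[[V]_j]_t=[V]_t$ for $j\le t$.

\begin{lemma}\label{lem:threshold}
If $V\equiv V'\pmod{1-Q}$ and $t\ge\max\{\deg V,\deg V'\}$, then $[V]_t=[V']_t$.
\end{lemma}
\begin{proof}
The replaced monomials are the terms of degree less than $t$ in $V(1+Q+Q^2+\cdots)$. Hence $[V]_t=V-(1-Q)\big(V/(1-Q)\big)_{<t}$, where the subscript denotes truncation. Since $(V-V')/(1-Q)$ is a polynomial of degree less than $t$, the lemma follows.
\end{proof}

Let $M$ be the multiplicative monoid generated by the terms of $Q$.

\begin{lemma}\label{lem:criterion}
Let $\cV\subset\N[M]\setminus\{0\}$ be finite and non-empty. Suppose that for each $V\in\cV$ there are $t\in\N$, a cut $W$ of $I$ and elements $V_{\i}\in\cV$ such that $[V]_t=\sum_{\i\in W}m_{\i}V_{\i}$.
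\begin{enumerate}
\item There is a Lipschitz surjection from $F$ to $K$.
\item Suppose also that $1\in\cV$ and that, for each $V\in\cV$ with terms $\mu_1,\ldots,\mu_k$, the cut can be partitioned into $W_1,\ldots,W_k$ with $[\mu_j]_t=\sum_{\i\in W_j}m_{\i}V_{\i}$. Then $K$ and $F$ are Lipschitz equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $V=\mu_1+\cdots+\mu_k\in\cV$. Take $k$ distinct rearrangements of one word over $J$, with common monomial $m$, and append to them words with monomials $\mu_1,\ldots,\mu_k$. This gives a disjoint union $Y\subset F$ of cells with weight $mV$. In case (2), take $V=m=1$ and $Y=F$.

Subdividing and regrouping cells, we partition $Y$ into sets $Y_{\i}$, $\i\in W$, with weights $mm_{\i}V_{\i}$. Repeat this inside each $Y_{\i}$, always using one fixed identity for each element of $\cV$. We obtain nested partitions $\{Y_{\i}\}$ of $Y$ and $\{K_{\i}\}$ of $K$, indexed by the same tree. They define a map $g:Y\to K$ with $g(Y_{\i})\subset K_{\i}$, which is onto by compactness.

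Suppose that $p,p'\in Y_{\i}$ are separated at the next step. They lie in disjoint cells of diameter $\approx|m_{\i}|$, so $|p-p'|\gtrsim|m_{\i}|$, while $|g(p)-g(p')|\approx|m_{\i}|$. Points that are never separated have the same image. Thus $g$ is Lipschitz, and extending it by a constant on $F\setminus Y$ proves (1).

In case (2), the regrouping can be done inside each cell separately. Then every $Y_{\i}$ lies in a single cell of diameter $\approx|m_{\i}|$. So distinct points are eventually separated, and the above points also satisfy $|p-p'|\lesssim|m_{\i}|$. Hence $g$ is bi-Lipschitz.
\end{proof}

\subsection{Ordered groups}
By an \emph{order} on an abelian group we mean a translation-invariant total order.

\begin{lemma}\label{lem:balance}
Let $\cN$ be a torsion-free abelian group, and let $\mathcal U_1,\ldots,\mathcal U_q$ be families of finite subsets of $\cN$. Suppose that for every order on $\cN$ and every $j$, some member of $\mathcal U_j$ consists of non-positive elements. Then there is a finite set $\cD\subset\cN$ containing $0$ such that, for all $d\in\cD$ and all $j$, some $U\in\mathcal U_j$ satisfies $d+U\subset\cD$.
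\end{lemma}
\begin{proof}
Identified with their positive cones, the orders form a closed subset of $\{0,1\}^{\cN}$. The condition that a given finite set is non-positive is open. By compactness we may therefore assume that the families are finite. Let $u_1,\ldots,u_r$ be the non-zero elements occurring in them, and identify the subgroup they generate with $\Z^k$. If $k=0$, take $\cD=\{0\}$. Otherwise put
\[
 \Omega=[-1,1]u_1+\cdots+[-1,1]u_r\subset\R^k,\qquad \cD=\Z^k\cap(k+1)\Omega .
\]

Let $d\in\cD$. By Carath\'eodory's theorem, $d$ is a non-negative combination of at most $k+1$ vertices of $\Omega$ with coefficients summing to $k+1$. Hence $d\in z+k\Omega$ for some vertex $z$. This vertex is the unique maximizer of a linear functional, which we may perturb to be injective on $\Z^k$. The functional defines an order on $\Z^k$, and this extends to the torsion-free group $\cN$. Choose $U\in\mathcal U_j$ non-positive for this order. Since $z=\sum_i\operatorname{sgn}(u_i)u_i$, we have $z+U\subset\Omega$. Thus $d+U\subset\cD$.
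\end{proof}

In an ordered abelian group, for $u>0$ and arbitrary $u'$, define
\[
 (u':u)=\sup\{j/k: j\in\Z,\ k\ge1,\ ju\le ku'\}\in\R\cup\{\infty\},
\]
where $+\infty$ and $-\infty$ are identified. For $u<0$ put $(u':u)=(-u':-u)$. The following standard facts come directly from the definition.
\begin{enumerate}
\item[(O1)] The elements $u'$ with $(u':u)\neq\infty$ form a subgroup, on which $(\,\cdot:u)$ is additive.
\item[(O2)] For $u,u'\neq0$ we have $(u'':u)=(u'':u')(u':u)$, unless the factors are $0$ and $\infty$.
\item[(O3)] If $\phi$ is a non-decreasing endomorphism and $\phi u\ne0$, then $(\phi u':\phi u)=(u':u)$.
\end{enumerate}

\section{Self-similar sets from polynomial equations}

\subsection{Ratio systems}\label{sec:ratio}
A \emph{ratio system} $\Gamma$ has finitely many unknowns, each with a \emph{sort} in $\{1,4,7\}$, and finitely many constraints of two kinds:
\begin{itemize}
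\item a \emph{product} $\xi_1\xi_2\xi_3=1$, where the three sorts add up to a multiple of $9$;
\item a \emph{sum} $\xi_1+\xi_2+\xi_3=0$, where the sorts are $1,4,7$ in this order.
\end{itemize}
An unknown may be repeated in a product, and each unknown must occur in some constraint.

A \emph{strong solution} is a real solution in which all unknowns occurring in products are positive. A \emph{weak solution} assigns values in $\R\cup\{\infty\}$ so that each constraint either holds with finite values or is indeterminate. Here a product is indeterminate if both $0$ and $\infty$ are among its entries, and a sum is indeterminate if at least two entries are $\infty$.

We use the following blocks of boundedly many constraints. In each of them, positive values obeying the intended relation extend to a strong solution of the block.

\smallskip
(a) \emph{The constant $1$.} Take $o_1,o_4,o_7$ of the indicated sorts, with $o_1o_4o_4=o_4o_7o_7=o_7o_1o_1=1$. A weak solution has $o_1=o_4^{-2}=o_7^4=o_1^{-8}$ in $\R\cup\{\infty\}$, so $o_1=o_4=o_7=1$.

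(b) \emph{Reciprocals and copies.} For $\xi,\xi'$ of any sorts, $\xi\xi'o_q=1$ is a product for one value of $q$. It forces $\xi'=1/\xi$ in weak solutions. Using it twice, we can copy an unknown into any sort.

(c) \emph{Multiplication.} We impose $\xi''=\xi\xi'$ by the product $\xi\xi'(1/\xi'')=1$, with $1/\xi''$ of the appropriate sort. In a weak solution the relation holds unless $\{\xi,\xi'\}=\{0,\infty\}$.

(d) \emph{Means.} We impose $\xi''=(\xi+\xi')/2$ by $\xi+\xi'+\nu=0$ and $\xi''+\xi''+\nu=0$, using copies of sorts $1,4$ and a new unknown $\nu$ of sort $7$. In a weak solution in which $\xi,\xi'$ are not both $\infty$, either $\xi''=\infty$, or all three values are finite and the relation holds.

(e) \emph{The constant $2$.} The sums $\nu+o_4+o_7=0$, $o_1+\nu'+o_7=0$ and $\nu+\nu'+\xi=0$ force $\xi=4$. The relations $\xi'=\xi''\xi''$ and $\xi=\xi'\xi'$ then force $\xi'=2$.

\begin{lemma}\label{lem:reduction}
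From a polynomial system $\Sigma$ one can construct in polynomial time a ratio system that has a strong solution if $\Sigma$ has a real solution, and has no weak solution otherwise.
\end{lemma}
\begin{proof}
Abrahamsen, Adamaszek and Miltzow \cite{AAM22} proved that it is $\exists\R$-complete to decide whether a system of equations of the forms $\xi=1$, $\xi\xi'=1$ and $\xi+\xi'=\xi''$ has a solution with all unknowns in $[\frac12,2]$. We may thus start from such a system. For each of its unknowns $\xi$, take new unknowns $\nu,\nu',\nu''$ and impose
\[
 \xi=\nu\nu,\qquad 2\xi=(\nu'+1/\nu')/2,\qquad 2/\xi=(\nu''+1/\nu'')/2 .
\]
These relations have positive solutions whenever $\xi\in[\frac12,2]$. Conversely, in a weak solution each of $2\xi$ and $2/\xi$ is $\infty$ or has modulus at least $1$, and $\xi$ is a square. So $\xi\in[\frac12,2]$. Now impose the three kinds of equations as $\xi=1\cdot1$, $1=\xi\xi'$ and $\frac12\xi''=(\xi+\xi')/2$. All quantities in them are finite, so they hold in every weak solution.
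\end{proof}

\subsection{The monoid}
Fix a non-empty ratio system $\Gamma$. An \emph{occurrence} $\ell$ is a constraint together with one of its three positions. The \emph{nodes} of $\Gamma$ are its unknowns, its constraints, and two \emph{markers} for each occurrence. The partner of a marker $v$ is denoted by $\bar v$. We give each node $v$ a set $H_v\subset\Z/9\Z$, and each occurrence an offset $h_\ell\in\{0,\ldots,8\}$, as follows.
\[
\begin{array}{l|l|l}
\text{node }v&H_v&\text{offsets modulo }9\\ \hline
\text{marker}&\{0\}&\\
\text{unknown of sort }q&\{0,q\}&\\
\text{product with sorts }q_1,q_2,q_3&\{0,q_1,q_1+q_2\}&0,\ q_1,\ q_1+q_2\\
\text{sum}&\{0,1,4,7\}&0,\ 0,\ 0
\end{array}
\]
If $\ell$ is an occurrence of the unknown $\xi$ in the constraint $\gamma$, then $h_\ell+H_\xi\subset H_\gamma$.

Choose positive integers $p_v$, one for each node, satisfying no relation $\sum k_vp_v=0$ with $k_v\in\Z$ and $0<\sum|k_v|\le8$. A greedy choice excludes only polynomially many values at each step, so the $p_v$ are polynomially bounded in the number of nodes. Put
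\[
 L=16\max_v p_v,\qquad \sigma_v=6L+p_v,\qquad \tau=10L .
\]
For each marker $v$, belonging to an occurrence $\ell$ of $\xi$ in $\gamma$, let $\tau_v=\tau+\sigma_{\bar v}-\sigma_v$ and define three monomials, called \emph{connectors}:
\begin{equation}\label{eq:connectors}
 \alpha_v=x^3y^{\tau-\sigma_v},\qquad \beta_v=x^3y^{\tau_v-\sigma_\xi},\qquad \beta'_v=x^{12-h_\ell}y^{\tau_v-\sigma_\gamma}.
\end{equation}
We call $b$ the \emph{level} of $x^ay^b$.

\begin{lemma}\label{lem:levels}
The connectors have distinct levels, all within $L/4$ of $4L$. For a connector $g$ and a node $u$, the level of $gy^{\sigma_u}$ is within $L/4$ of $10L$. Distinct pairs $(g,u)$ give distinct levels, except that
\begin{enumerate}
\item all the pairs $(\alpha_v,v)$ give $\tau$;
\item the pairs $(\alpha_v,\bar v)$, $(\beta_v,\xi)$ and $(\beta'_v,\gamma)$ in \eqref{eq:connectors} give $\tau_v$.
\end{enumerate}
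\end{lemma}
\begin{proof}
The bounds are immediate. By the choice of the $p_v$, the levels in question can be compared as formal linear expressions. The levels of the connectors differ from $4L$ by the distinct expressions $-p_v$ and $p_{\bar v}-p_v-p_z$, where $z\in\{\xi,\gamma\}$ is not a marker. Now add $p_u$. If $u\ne z$, the expression $p_{\bar v}-p_v-p_z+p_u$ determines $z$ as its only non-marker with negative coefficient. It also determines $v$ and $u$: either $v$ is its only marker with negative coefficient, or $u=v$ and it equals $p_{\bar v}-p_z$. The remaining expressions have the form $p_u-p_v$, and they coincide exactly as listed.
\end{proof}

Let $M$ be the set of monomials $x^ay^b$, $a,b\in\N$, satisfying one of these conditions:
\begin{itemize}
\item $b=0$ and $9\mid a$;
\item some connector equals $x^{a'}y^b$ with $a'\equiv a\pmod 9$;
\item $b=\sigma_v$ and $a\in H_v+\{0,3\}$ modulo $9$ for some node $v$;
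\item $b\ge7L$.
\end{itemize}
Any two positive levels in $M$ add up to more than $7L$, a fact that we use repeatedly. In particular, $M$ is a monoid. It is generated by $x^9$ and the set
\[
 E=\{x^ay^b\in M: a\le8,\ 0<b<14L\}\cup\{x^{14L+7}y^{14L}\}.
\]

\subsection{The two systems}
Put $X=x^3$, $\theta=1+X+X^2$, $Z_0=\sum_{m\in E}m$ and $Z=7Z_0$. Define
\begin{gather*}
 \pi=1-X-X^2-Z,\qquad w=(1-X)\pi=1-2X+X^3-Z+XZ,\qquad e=Xy^\tau w,\\
 G=(1+5X^3+2X^6)+(X+X^2+4X^4)Z+2X^2Z^2,
\end{gather*}
and finally
\begin{equation}\label{eq:PQ}
 P=4X^3+X^6+ZG,\qquad Q=P+e .
\end{equation}
Multiplying out gives $1-P=\pi A$ and $1-Q=\pi B$, where
\begin{align*}
 A&=(1+X+2X^2-X^3+X^4)+(X+3X^2-2X^3+2X^4)Z+2X^2Z^2,\\
 B&=A-X(1-X)y^\tau .
\end{align*}

\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{enumerate}
\item $\theta A$ and $\theta B$ have non-negative coefficients and constant term $1$.
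\item The polynomial $S=Q-y^\tau\theta B$ satisfies $x^9+Z_0\le S\le P$.
\item $P,Q\in\N[M]$, and the terms of each of $P,Q,S$ generate $M$.
\item $\pi$ is irreducible over $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
 \theta A=(1+2X+4X^2+2X^3+2X^4+X^6)+(X+4X^2+2X^3+3X^4+2X^6)Z+2\theta X^2Z^2
\]
and $\theta B=\theta A+(X^4-X)y^\tau$. Since $y^\tau\le Z$, this proves (1). Next, $P-S=y^\tau(\theta B-Xw)$, and
\begin{align*}
 \theta B-Xw={}&(1+X+6X^2+2X^3+X^4+X^6)+(2X+3X^2+2X^3+3X^4+2X^6)Z\\
 &+2\theta X^2Z^2+(X^4-X)y^\tau .
\end{align*}
This polynomial lies between $0$ and $6\theta G$. As $\theta y^\tau\le Z_0$, we get $0\le P-S\le6Z_0G$, which gives (2). Statement (3) follows because $P,Q\in\Z[M]$ and $Q\ge S$.

The segment from $(6,0)$ to $(14L+7,14L)$ is an edge of the Newton polygon of $\pi$ and has no interior lattice point. In any factorization of $\pi$ into two factors, one factor has a translate of this edge, and hence has the full degree $14L$ in $y$. The other factor lies in $\Q[x]$ and divides both $1-X-X^2$ and $x^{14L+7}$. So it is constant.
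\end{proof}

Clearly $P$ and $Q$ are at most $\frac12$ at $(\frac12,\frac13)$. From now on $P=\sum_{i\in I}m_i$ and $Q=\sum_{j\in J}n_j$ are the polynomials \eqref{eq:PQ}, and $K,F$ are the attached sets. Both polynomials have $O(L^3)$ terms and degree $O(L)$, so the two IFSs can be written down in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(1)]
The semigroups agree by Lemma~\ref{lem:facts}(3). The polynomial $V=y^\tau\theta B\in\N[M]$ satisfies $V\equiv PV\pmod{1-Q}$. With $t=\deg(PV)$, Lemma~\ref{lem:threshold} gives
\[
 [[V]_j]_t=[V]_t=\sum_{i\in I}m_i[V]_{t-\deg m_i},\qquad 0\le j\le t.
\]
So Lemma~\ref{lem:criterion}(1) applies to $\{[V]_j:0\le j\le t\}$ and maps $F$ onto $K$. For the other direction, exchange $P$ and $Q$ and use $y^\tau\theta A$.
\end{proof}

In the sequel we put $\lambda=(\sqrt5-1)/2$ and $\rho=\lambda^{1/3}$. Then $\pi(\rho,0)=0$ and
\begin{equation}\label{eq:golden}
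 \lambda^3=\sqrt5-2,\qquad 4\lambda^3+\lambda^6=1,\qquad 1-\lambda^3=2\lambda^2,\qquad 1+\lambda^3=2\lambda .
\end{equation}

\section{Lipschitz equivalence in the absence of solutions}

The goal of this section is the following result.

\begin{proposition}\label{prop:suff}
If $\Gamma$ has no weak solution, then $K$ and $F$ are Lipschitz equivalent.
\end{proposition}

Consider the ideal $\fa=\Z[M]\cap\pi\Z[x,y]$ and the $\Z[M]$-module of discrepancies
\[
 \cN=\fa/(1-Q)\Z[M].
\]
If an element of $\Z[M]$ is divisible by $1-Q$, expanding $(1-Q)^{-1}$ shows that the quotient lies in $\Z[M]$. Thus $\cN$ embeds in $\Z[x,y]/(1-Q)$ and is torsion-free. For a monomial $m$ of level at least $7L$ and $\pi g\in\fa$, we have $m\theta B\cdot\pi g=(1-Q)m\theta g$. Hence
\begin{equation}\label{eq:kill}
 m\theta B\cdot\cN=0,\quad\text{and in particular $S$ acts as the identity on $\cN$.}
\end{equation}

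\subsection{From orders to weak solutions}
Given an order on the group $\cN$, let $\mathcal C$ be the set of finite sums $\sum\mu_ju_j$ with $\mu_j\in M$ and $u_j\le0$. Let $\cZ$ be the intersection of the submodules $\mathcal C\cap(-\mathcal C)$ over all orders.

\begin{lemma}\label{lem:orders}
We have $\fa^2\cN\subset\cZ$. If $\Gamma$ has no weak solution, then the class of $e$ lies in $\cZ$.
\end{lemma}
\begin{proof}
Fix an order and work in $\overline{\cN}=\cN/(\mathcal C\cap(-\mathcal C))$. Since $\mathcal C\cup(-\mathcal C)=\cN$, this is an ordered group whose non-positive cone is the image of $\mathcal C$. Every monomial in $M$ acts on it as a non-decreasing map.

If $m$ has level at least $7L$, then $m$ is a term of $m\theta B\in\N[M]$. By \eqref{eq:kill} and positivity, $m$ acts as zero on $\overline{\cN}$. Thus so does any product of two monomials in $M$ of positive level. For $g\in\fa$, the polynomial $g(x,0)\in\Z[x^9]$ vanishes at $\rho$, so it is a multiple of $1-4x^9-x^{18}=1-Q(x,0)$ in $\Z[x^9]$. Hence $g$ acts as an integer combination of monomials of positive level. This proves that $\fa^2\overline{\cN}=0$.

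We claim that
\begin{equation}\label{eq:eigen}
 (gu:u)=g(\rho,0),\qquad \forall g\in\Z[M],\ u\in\overline{\cN}\setminus\{0\}.
\end{equation}
We may assume $u>0$. If $m\in M$ has positive level and $kmu\ge u$ for some $k\geq1$, then $0=k^2m^2u\ge u$, which is absurd. So $(mu:u)=0$. Since $Qu=u$, the number $r=(x^9u:u)$ lies in $[0,1]$. Iterating the inequalities that define $r$ gives $(x^{9j}u:u)=r^j$. Then $Qu=u$ yields $4r+r^2=1$, so $r=\rho^9$, and the claim follows.

Suppose now that $e\ne0$ in $\overline{\cN}$. Reversing the order of $\overline{\cN}$ if necessary, assume $e>0$. We shall construct a weak solution. For a node $v$ and $h\in\N$ whose residue lies in $H_v$, the polynomial
\[
 u_{v,h}=x^hy^{\sigma_v}w
\]
belongs to $\fa$ by the definition of $M$. Let $\ell$ be an occurrence in $\gamma$ of an unknown $\xi$ of sort $q$. For either of its markers $v$, \eqref{eq:connectors} gives the polynomial identities
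\[
 \alpha_vu_{v,0}=e,\qquad \alpha_vu_{\bar v,0}=\beta_vu_{\xi,0},\qquad x^9\beta_vu_{\xi,h}=\beta'_vu_{\gamma,h_\ell+h}\quad(h=0,q).
\]
Choose the marker $v$ for which $u_{\bar v,0}\ge u_{v,0}$. Then $\beta_vu_{\xi,0}\ge e>0$. By \eqref{eq:eigen}, $x^9$ acts injectively. Therefore $u_{\xi,0}>0$ and $u_{\gamma,h_\ell}>0$, and (O3) gives
\[
 (u_{\gamma,h_\ell+q}:u_{\gamma,h_\ell})=(u_{\xi,q}:u_{\xi,0}).
\]
The left side is unchanged when a multiple of $9$ is added to both indices. Assign to $\xi$ the value $\rho^{-q}(u_{\xi,q}:u_{\xi,0})$.

Let $\gamma$ be a product with sorts $q_1,q_2,q_3$. The elements $u_{\gamma,h}$ for $h=0,\ q_1,\ q_1+q_2,\ q_1+q_2+q_3$ are positive. By \eqref{eq:eigen}, the ratio of the last to the first is $\rho^{q_1+q_2+q_3}$. By (O2), the constraint holds with finite values or is indeterminate.

Let $\gamma$ be a sum. Write $B=B_0+XB_1+X^2B_2$ with $B_j\in\Z[X^3,Z,y^\tau]\subset\Z[M]$. At $y=0$ these three polynomials are $1-X^3$, $1+X^3$ and $2$. So $B_j(\rho,0)\rho^{3j}=2\lambda^2$ for each $j$, by \eqref{eq:golden}. Since $Bu_{\gamma,1}=(1-Q)x(1-X)y^{\sigma_\gamma}$, we have
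\[
 B_0u_{\gamma,1}+B_1u_{\gamma,4}+B_2u_{\gamma,7}=0\quad\text{in }\overline{\cN}.
\]
Take ratios to $u_{\gamma,0}$ and use \eqref{eq:eigen}, (O1) and (O2). If the three values are finite, their sum is zero, and it is impossible for exactly one of them to be $\infty$. We have thus obtained a weak solution.
\end{proof}

\subsection{Keeping the discrepancy bounded}

\begin{lemma}\label{lem:absorb}
Suppose that $e\in\cZ$. There is a finite set $\cD\subset\cN$ containing $0$ such that, for every $d\in\cD+\cZ$, there are a cut $W$ of $I$ and elements $d_{\i}\in\cD$ with
\begin{equation}\label{eq:absorb}
 1+d=\sum_{\i\in W}m_{\i}(1+d_{\i})\quad\text{in }\Z[M]/(1-Q).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:facts}(2), there is $I_0\subset I$ with $\sum_{i\in I_0}m_i=S$. For a cut $W$ of $I_0$, let $T_W=\sum m_{\j}$, summed over all words $\j$, including the empty one, that are proper prefixes of members of $W$. Say that $d\in\cN$ \emph{reduces to} $(d_{\i})_{\i\in W}$ if
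\[
 d+T_We=\sum_{\i\in W}m_{\i}d_{\i}.
\]
Adding the words $\j i$, with $\j$ as above and $i\notin I_0$, completes $W$ to a cut of $I$. Its weight is $1-T_W(1-P)\equiv1-T_We\pmod{1-Q}$. So a reduction gives \eqref{eq:absorb} if we assign $0$ to the added words. It thus suffices to reduce every element of $\cD+\cZ$ into $\cD$.

Reductions can be composed. By \eqref{eq:kill}, the weight of any cut of $I_0$ acts as the identity on $\cN$. Consequently, if $d$ reduces to $(d_{\i})$, then for all $a\in\cN$ and $i\in I_0$:
\begin{enumerate}[(i)]
\item $d+a$ reduces to $(d_{\i}+a)$;
\item $d+m_ia$ reduces to the family equal to $d_{\i}+a$ on words beginning with $i$, and to $d_{\i}$ on the other words.
\end{enumerate}

The ring $\Z[M]$ is Noetherian, so $\cZ$ has finitely many generators $a_1,\ldots,a_q$. We take this list to contain $0$ and to be closed under negation. Fix $j$ and an order on $\cN$. Both $a_j$ and $e$ are sums of elements $mu$ with $m\in M$ and $u\le0$. Each such $m$ equals $m_{\j}$ for a word $\j$ over $I_0$, and for large $k$ we have $m_{\j}u=\sum_{\i\in I_0^k,\,\i\succeq\j}m_{\i}u$. Hence, for large $k$,
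\[
 a_j+ke=\sum_{\i\in I_0^k}m_{\i}u_{\i}\quad\text{with all }u_{\i}\le0 .
\]
As $T_{I_0^k}=1+S+\cdots+S^{k-1}$ acts as $k$, this says that $a_j$ reduces to non-positive elements.

Apply Lemma~\ref{lem:balance}, with $\mathcal U_j$ consisting of the sets of values of all reductions of $a_j$. By (i), the resulting set $\cD$ has the property that each $a_j$ belongs to
\[
 \mathcal A=\{a\in\cN:\text{every element of $\cD+a$ reduces into $\cD$}\}.
\]
By (i) and composition, $\mathcal A$ is closed under addition. By (ii), composition and $0\in\mathcal A$, it is closed under multiplication by $m_i$ for $i\in I_0$. These monomials generate $M$, so $\cZ\subset\mathcal A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}
To obtain an injective map we must also be able to split a single cell into parts of prescribed weights.

\begin{lemma}\label{lem:split}
Let $R\in\{P,Q\}$.
\begin{enumerate}
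\item Every element of $1+\fa$ is congruent modulo $1-R$ to an element of $\N[M]$.
\item Let $V\in(1+\fa)\cap\N[M]$ have terms $\mu_1,\ldots,\mu_k$. There are $U_j\in(1+\fa)\cap\N[M]$ such that $\sum_j\mu_jU_j\equiv1\pmod{1-R}$ and $VU_j\in1+\fa^3+(1-R)\Z[M]$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Map $\Z[t_1,\ldots,t_r]$ onto $\Z[M]$ by sending the variables to the terms of $R$. Let $g_1,\ldots,g_l$ generate the kernel, and let $g$ be a preimage of the given element. Let $\Delta=\{t_i\ge0,\ \sum t_i=1\}$.

A common zero of the $g_j$ in $\Delta$ is a homomorphism $\chi:\Z[M]\to\R$ that is non-negative on $M$ and has $\chi(R)=1$. Every member of $M$ has a power that is a monomial in $x^9$ and $y^\tau$. Hence $\chi$ is evaluation at a non-zero point of $[0,\infty)^2$. Along the ray through this point, both $\pi$ and $1-R$ decrease strictly from $1$ to $-\infty$. Since $\pi$ divides $1-R$, their zeros on the ray coincide. So $\chi(\fa)=0$, and $g=1$ at the common zeros of the $g_j$ in $\Delta$.

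By compactness, $g+c\sum g_j^2>0$ on $\Delta$ for a large integer $c$. Homogenize this polynomial using $\sum t_i$. P\'olya's theorem \cite[Theorem 56]{HLP52} states that a form which is positive on $\Delta$ has non-negative coefficients after multiplication by a large power of $\sum t_i$. The image of this product in $\Z[M]$ is the desired element.

(2) The polynomial $V$ equals $1$ at the points where $\pi=0$ meets the two positive half-axes. So its terms include a power of $x$ and a power of $y$, possibly equal to $1$. Every term of $R$ has a power divisible in $M$ by one of these two terms. Hence $R^l=\sum_j\mu_jc_j$ for some $l$ and $c_j\in\Z[M]$. With $d=1-V\in\fa$, put $U_j=1+d+d^2+c_jd^3$. Then $\sum\mu_jU_j=1-d^3+R^ld^3$ and $VU_j\in1+\fa^3$. Finally, replace each $U_j$ by a representative from (1).
\end{proof}

Assume that $\Gamma$ has no weak solution, and let $\mathfrak z\subset\fa$ be the preimage of $\cZ$. By Lemma~\ref{lem:orders}, the ideal $\mathfrak z$ contains $\fa^3$, $1-Q$ and $1-P=1-Q+e$. Let $\cD$ be as in Lemma~\ref{lem:absorb}. For each $d\in\cD$, fix a representative $V_d\in\N[M]$ of $1+d$, with $V_0=1$, and fix one identity \eqref{eq:absorb}. Let $c$ bound the degrees of the $V_d$ and of the monomials $m_{\i}$ in these identities. We verify Lemma~\ref{lem:criterion}(2) for
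\[
 \cV=\{[V_d]_j: d\in\cD,\ 0\le j\le2c\}.
\]

Let $V\in\cV$ have terms $\mu_1,\ldots,\mu_k$. Take $U_1,\ldots,U_k$ from Lemma~\ref{lem:split}(2) with $R=P$. By Lemma~\ref{lem:threshold} for $P$, we may subdivide the $U_j$, without changing them modulo $1-P$, so that $\sum\mu_jU_j$ is the weight of a cut of $I$. Partition this cut into $W'_1,\ldots,W'_k$ so that the terms of $U_j$ are the monomials $m_{\i}/\mu_j$, $\i\in W'_j$.

Next apply Lemma~\ref{lem:split}(2) to each $U_j$ with $R=Q$. It gives $V'_{\i}\in1+\fa$ with
\[
 \mu_j\equiv\sum_{\i\in W'_j}m_{\i}V'_{\i}\pmod{1-Q},\qquad V'_{\i}\equiv VU_jV'_{\i}\equiv V\pmod{\mathfrak z}.
\]
Thus the class of $V'_{\i}-1$ lies in $\cD+\cZ$. Applying Lemma~\ref{lem:absorb} to each of these classes, we obtain a cut of $I$, partitioned into $W_1,\ldots,W_k$, and elements $d_{\i}\in\cD$ such that
\[
 \mu_j\equiv\sum_{\i\in W_j}m_{\i}V_{d_{\i}}\pmod{1-Q}.
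\]
Choose $l$ larger than the degrees of all the $\mu_j$ and $m_{\i}$. Using the fixed identities, keep subdividing the words with $\deg m_{\i}<l$. The congruences persist, and we end with $l\le\deg m_{\i}\le l+c$ for every word. For $t=l+2c$, Lemma~\ref{lem:threshold} gives
\[
 [\mu_j]_t=\sum_{\i\in W_j}m_{\i}[V_{d_{\i}}]_{t-\deg m_{\i}},
\]
and each $[V_{d_{\i}}]_{t-\deg m_{\i}}$ belongs to $\cV$. This proves Proposition~\ref{prop:suff}.

\section{Distortion in the presence of solutions}

For $\varepsilon\geq0$, an \emph{$\varepsilon$-solution} of $\Gamma$ consists of real values $\xi^*$ for the unknowns and, for each constraint with entries $\xi_1,\xi_2,\xi_3$, a real triple $(t_1,t_2,t_3)$ with $|t_j-\xi_j^*|\le\varepsilon$. We require $t_1+t_2+t_3=0$ for a sum, and $t_j>0$ and $t_1t_2t_3=1$ for a product. A strong solution is thus a $0$-solution. Let $n$ be an upper bound for the degrees and the numbers of terms of $P$ and $Q$.

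\begin{proposition}\label{prop:nec}
If $\Gamma$ has an $\varepsilon$-solution and $f:K\to F$ is a bijection with bi-Lipschitz constant $C$, then
\[
 1\le c_0\,\varepsilon\, n(n+\log C),
\]
where $c_0$ is an absolute constant.
\end{proposition}

Fix such a map $f$ and put $\Lambda=\log(4nC)+n\log3$. Congruences in this section are taken in $\Z[x^{\pm1},y^{\pm1}]$, and constants in $O(\cdot)$ are absolute.

\subsection{Localization}

\begin{lemma}\label{lem:local}
There are a word $\i_0$ and non-zero Laurent polynomials $V^*$ and $V_{\i}$, $\i\succeq\i_0$, with coefficients in $\N$, such that $\{V_{\i}:\i\succeq\i_0\}$ is finite and:
\begin{enumerate}
\item $m_{\i}V_{\i}$ is the weight of a decomposition of $f(K_{\i})$ into cells, and consequently $V_{\i}\equiv\sum_{i\in I}m_iV_{\i i}\pmod{1-Q}$;
\item the $V_{\i}$ are congruent to one another modulo $\pi$, and $V^*V_{\i}\equiv1\pmod\pi$;
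\item every term $m$ of $V^*$ or $V_{\i}$ satisfies $\big|\log|m|\big|\le\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $f(K_{\i})$ is at distance at least $|m_{\i}|/(2nC)$ from its complement in $F$. So it is a union of cells that are maximal subject to having diameter at most $|m_{\i}|/(4nC)$. Define $m_{\i}V_{\i}$ as the weight of this decomposition. Then (1) holds, as does (3) for $V_{\i}$.

The smallest cell $F_{\bk}$ containing $f(K_{\i})$ has diameter $\approx|m_{\i}|$. Hence $V_{\i}=(n_{\bk}/m_{\i})U_{\i}$, where $U_{\i}$ ranges over a finite subset of $\N[M]$. Let $s$ be the common dimension of $K$ and $F$. By \cite{CP88,XR08} (see also \cite[Lemma 2.4]{RRW12}), there is a cell on which $f$ multiplies the $s$-dimensional Hausdorff measure by a constant. Inside that cell, $V_{\i}(2^{-s},3^{-s})$ is constant, so $|n_{\bk}/m_{\i}|$ takes finitely many values. As $2$ and $3$ are multiplicatively independent, only finitely many $V_{\i}$ occur there.

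Choose $K_{\i_0}$ inside that cell so that $\{V_{\i}:\i\succeq\i_0\}$ has the least possible cardinality. This set does not change when $\i_0$ is extended. Let $z\in(0,\infty)^2$ be a zero of $\pi$. By (1), $V_{\i}(z)$ is an average of the values $V_{\i i}(z)$ with the positive weights $m_i(z)$. If $V_{\i}(z)$ is maximal, all extensions of $\i$ have the same value. Therefore $V_{\i}(z)$ does not depend on $\i\succeq\i_0$. There are infinitely many such $z$, and $\pi$ is irreducible with constant term $1$, so the $V_{\i}$ are congruent modulo $\pi$.

Finally, take a cell $F_{\j}\subset f(K_{\i_0})$ and decompose $f^{-1}(F_{\j})$ into cells $K_{\i}$ by the same rule. Let $V^*=\sum m_{\i}/n_{\j}$. It satisfies (3), and $n_{\j}\equiv\sum m_{\i}V_{\i}\pmod{1-Q}$ completes (2).
\end{proof}

From now on, all words $\i$ extend $\i_0$.

\subsection{Expansion at level zero}
Let $\mathcal R=\R[\zeta]/(\zeta^9-1)$, and write $\widehat m=\zeta^ay^b$ for $m=x^ay^b$. The series in $\mathcal R[[y]]$ involving only the $\widehat m$ with $m\in M$ form a complete local ring $\cO$ with residue field $\R$. The equation $4t^9+t^{18}=1$ has the simple root $\rho$. By Hensel's lemma there is $\widetilde\rho\in\cO$ with constant term $\rho$ and $Q(\zeta\widetilde\rho,y)=1$. At positive levels below $7L$, the coefficients of $\widetilde\rho$ are determined by the linearized equation. Only the part $(1+5X^3+2X^6)Z$ of $Q$ has such levels, so these coefficients are $O(1)$.

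Substituting $x=\zeta\widetilde\rho$ defines a homomorphism
\[
 \Theta:\Z[x^{\pm1},y^{\pm1}]\to\mathcal R((y)),\qquad \Theta(1-Q)=0,\qquad \Theta(\Z[M])\subset\cO .
\]
Modulo $\zeta^3-1$, the series $\Theta(B)$ has constant term $B(\rho,0)=6\lambda^2$ and is invertible. Hence
\begin{equation}\label{eq:pizero}
 \Theta(\pi)\equiv0\pmod{\zeta^3-1}.
\end{equation}

Let $\cJ$ be the ideal of series in $\cO$ that vanish modulo $\zeta^3-1$, and put $\eta=1-\zeta^3$. Below level $7L$, a series in $\cJ$ has non-zero coefficients only at the levels $\sigma_v$. At level $\sigma_v$, the ideal is spanned by $\zeta^h\eta y^{\sigma_v}$, $h\in H_v$. These elements are linearly independent, except for the single relation $(\zeta+\zeta^4+\zeta^7)\eta=0$ when $v$ is a sum. For $d\in\cJ$, let $\|d\|$ be the largest modulus of a real coefficient of $d$ at the levels $\sigma_v$.

\begin{lemma}\label{lem:expansion}
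There are $d_{\i}\in\cJ$, only finitely many of them distinct, with $\|d_{\i}\|=O(\Lambda)$ and
\begin{equation}\label{eq:drift}
 \sum_{i\in I}\Theta(m_i)(d_{\i i}-d_{\i})=2\lambda^2\zeta^3\eta y^\tau+(\text{terms of level at least }13L).
\end{equation}
\end{lemma}
\begin{proof}
Put $\zeta=1$ in $\Theta(V^*V_{\i})$. By \eqref{eq:pizero} and Lemma~\ref{lem:local}(2), the result is $1$. Since all coefficients of $V^*$ and $V_{\i}$ are non-negative, the $V_{\i}$ have a common least level $b_0$, and $V^*$ has least level $-b_0$. Let $v_{\i}(x)$ and $v^*(x)$ be the coefficients at these levels. Then $v^*(\rho)v_{\i}(\rho)=1$. As $\rho$ is an algebraic unit, $v_{\i}(\rho)$ is an algebraic unit independent of $\i$.

\emph{Step 1: pure words.} Call $\i$ \emph{pure} if $V_{\i}=x^ay^{b_0}U$ with $a\in\Z$ and $U\in\N[M]$. In this case $U(\rho,0)=\rho^{-a}v_{\i}(\rho)$ is an algebraic unit in $\Z[\lambda^3]=\Z[\sqrt5]$, hence a unit of that ring. The integers $k$ for which $\rho^k$ is a unit of $\Z[\sqrt5]$ form a group containing $9$ but not $3$. This group is $9\Z$. So the residue of $a$ modulo $9$ is the same for all pure words.

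Let $i$ be a letter with $m_i=x^9$. We claim that $\i i^k$ is pure for every $\i$ and all large $k$. Let $b$ be the level of $m_{\i}$. For each $k\geq0$, the least level of a cell in the decomposition of $f(K_{\i i^k})$ is $b+b_0$. Thus the smallest cell $F_{\bk}$ containing this set has level at most $b+b_0$. For large $k$, the cell $F_{\bk}$ lies inside one cell of the decomposition of $f(K_{\i})$, so its level is also at least $b+b_0$. Factoring out $n_{\bk}$ proves the claim.

\emph{Step 2: the series $d_{\i}$.} Fix a pure word $\i_1$ and define
\[
 d_{\i}=\Theta(V_{\i})/\Theta(V_{\i_1})-1\in\mathcal R[[y]].
\]
By Step 1, $d_{\i}\in\cO$ for pure $\i$. By Lemma~\ref{lem:local}(1),
\begin{equation}\label{eq:harmonic}
 1+d_{\i}=\sum_{i\in I}\Theta(m_i)(1+d_{\i i}).
\end{equation}
Suppose that some $d_{\i}$ is not in $\cO$. Among the monomials $\zeta^ay^b\notin\cO$ occurring in the $d_{\i}$, choose one with $b$ least, and let $c_{\i}$ be its coefficient in $d_{\i}$. Then \eqref{eq:harmonic} gives $c_{\i}=\sum_im_i(\rho,0)c_{\i i}$, and the weights sum to $1$. If $|c_{\i}|$ is maximal, then $c_{\i i^k}=c_{\i}\neq0$ for $m_i=x^9$ and all $k$. This contradicts Step 1. Hence all $d_{\i}$ lie in $\cO$, and they lie in $\cJ$ by \eqref{eq:pizero} and Lemma~\ref{lem:local}(2).

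Since $\Theta(P)=1-\Theta(e)$, the left side of \eqref{eq:drift} equals $\Theta(e)(1+d_{\i})$. Below level $13L$, this series equals $\lambda\zeta^3(1-2\lambda\zeta^3+\lambda^3)y^\tau$. Now \eqref{eq:golden} gives \eqref{eq:drift}.

\emph{Step 3: the bound.} Let $x^{a_0}$ be a term of $v_{\i_1}$ and put $c=\rho^{-a_0}v_{\i_1}(\rho)$. Consider
\[
 \Xi_{\i}=c^{-1}\Theta(x^{-a_0}y^{-b_0}V_{\i}),\qquad \Xi^*=c\,\Theta(x^{a_0}y^{b_0}V^*).
\]
Then $\Xi_{\i}=(1+d_{\i})\Xi_{\i_1}$ lies in $\cO$ and has constant term $1$. At $\zeta=1$, the series $\Xi_{\i}$ and $\Xi^*$ are mutually inverse, so both involve only levels occurring in $M$. The same is then true of $y^{-b_0}V_{\i}$ and $y^{b_0}V^*$: the terms at a least exceptional level would make a positive contribution that no other term could cancel.

Let $\sigma=\sigma_v$. It is not a sum of two positive levels of $M$. So the coefficient of $y^\sigma$ in $\Xi_{\i}$ is $p_{\i}+q_{\i}$, where $p_{\i}$ comes from the terms of $y^{-b_0}V_{\i}$ of level $\sigma$, and $q_{\i}$ comes from those of level $0$. Define $p^*,q^*$ in the same way for $\Xi^*$. The elements $p_{\i},p^*\in\mathcal R$ have non-negative coordinates.

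By Lemma~\ref{lem:local}(3), the level-zero terms $x^a$ of $x^{-a_0}y^{-b_0}V_{\i}$ and $x^{a_0}y^{b_0}V^*$ have $|a|=O(\Lambda)$. Each of $q_{\i},q^*$ is a convex combination of the corresponding elements $a\zeta^a\widetilde\rho_\sigma/\rho$, where $\widetilde\rho_\sigma$ is the coefficient of $y^\sigma$ in $\widetilde\rho$. Thus $q_{\i},q^*=O(\Lambda)$. At $\zeta=1$ we have $p_{\i}+q_{\i}+p^*+q^*=0$, so positivity gives $p_{\i}=O(\Lambda)$. The coefficient of $y^\sigma$ in $d_{\i}$ equals that in $\Xi_{\i}-\Xi_{\i_1}$, and the bound follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}
We turn the $\varepsilon$-solution into two linear functionals on $\cJ$. Define numbers $z_{v,h}$, $h\in H_v$, by $z_{v,0}=1$ and
\begin{itemize}
\item $z_{\xi,q}=\xi^*$ for an unknown $\xi$ of sort $q$;
\item $z_{\gamma,q_1}=t_1$ and $z_{\gamma,q_1+q_2}=t_1t_2$ for a product $\gamma$;
\item $(z_{\gamma,1},z_{\gamma,4},z_{\gamma,7})=(t_1,t_2,t_3)$ for a sum $\gamma$.
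\end{itemize}
If $\ell$ is the $j$-th position of $\gamma$ and has sort $q$, then $z_{\gamma,h_\ell}>0$ and $z_{\gamma,h_\ell+q}=t_jz_{\gamma,h_\ell}$. Because $t_1+t_2+t_3=0$ for sums, there is a linear functional $\phi_1$ on $\cJ$, depending only on the levels $\sigma_v$, with
\[
 \phi_1(\zeta^h\eta y^{\sigma_v})=z_{v,h}.
\]

Give the connectors the positive weights $\kappa(\alpha_v)=\kappa(\beta_v)=1$ and $\kappa(\beta'_v)=1/z_{\gamma,h_\ell}$. We claim that there is a linear functional $\phi_2$ on $\cJ$, depending only on the levels within $L/4$ of $10L$, such that
\begin{equation}\label{eq:phi2}
 \phi_2(\widehat g\,\zeta^h\eta y^{\sigma_u})=\kappa(g)z_{u,h}
\end{equation}
for all connectors $g$, nodes $u$ and $h\in H_u$, except for an error of at most $\varepsilon$ when $(g,u,h)=(\beta_v,\xi,q)$, with $\xi$ the unknown belonging to $v$ and $q$ its sort.

We define $\phi_2$ level by level, using Lemma~\ref{lem:levels}. At a level arising from only one pair $(g,u)$, the prescription is consistent because multiplication by $\widehat g$ is injective, and we extend it linearly in any way. At level $\tau$, all the conditions say that $\phi_2(\zeta^3\eta y^\tau)=1$. At level $\tau_v$, use the prescription for $(\beta'_v,\gamma)$. It gives the value $1$ at $\zeta^3\eta y^{\tau_v}$ and the value $t_j$ at $\zeta^{3+q}\eta y^{\tau_v}$. The pairs $(\alpha_v,\bar v)$ and $(\beta_v,\xi)$ ask only for the values $1$ and $\xi^*$ at these two elements. This proves the claim.

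Let $c_{i,g}$ be the coefficient of $\widehat g$ in $\Theta(m_i)$, and put $\kappa_i=\sum_g\kappa(g)c_{i,g}$. If $m_i$ has positive level, at most one $c_{i,g}$ is non-zero and it lies in $(0,1]$, so $\kappa_i\ge0$. For the five letters of level zero, each $c_{i,g}$ is $O(1)$. Hence $\sum_{i,g}|c_{i,g}|=O(n)$.

Elements of $\cJ$ start above level $6L$. A product of a positive-level term from $\cO$ and a term from $\cJ$ can therefore lie within $L/4$ of level $10L$ only if the first is a multiple of some $\widehat g$ and the second has some level $\sigma_u$. Consequently, for $d\in\cJ$,
\begin{align*}
 \phi_1(\Theta(m_i)d)&=m_i(\rho,0)\phi_1(d),\\
 \phi_2(\Theta(m_i)d)&\le m_i(\rho,0)\phi_2(d)+\kappa_i\phi_1(d)+\varepsilon\|d\|\sum_g|c_{i,g}|.
\end{align*}

Choose $\i$ for which $(\phi_1(d_{\i}),\phi_2(d_{\i}))$ is lexicographically largest, and write $\delta_i=d_{\i i}-d_{\i}$. Then $\phi_1(\delta_i)\le0$ for all $i$. Applying $\phi_1$ to \eqref{eq:drift} gives $\sum_im_i(\rho,0)\phi_1(\delta_i)=0$. So for the letters of level zero we have $\phi_1(\delta_i)=0$, and hence $\phi_2(\delta_i)\le0$. For the other letters, $m_i(\rho,0)=0$ and $\kappa_i\phi_1(\delta_i)\le0$. Applying $\phi_2$ to \eqref{eq:drift}, we conclude that
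\[
 2\lambda^2\le\varepsilon\max_i\|\delta_i\|\sum_{i,g}|c_{i,g}|=O(\varepsilon n\Lambda).
\]
Since $\Lambda=O(n+\log C)$, Proposition~\ref{prop:nec} follows.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(2)]
Let $\Gamma$ be obtained from $\Sigma$ by Lemma~\ref{lem:reduction}, and let $K,F$ be the sets of Section 3. If $\Sigma$ has no real solution, then $\Gamma$ has no weak solution, and $K,F$ are Lipschitz equivalent by Proposition~\ref{prop:suff}. Otherwise $\Gamma$ has a $0$-solution, and Proposition~\ref{prop:nec} excludes every bi-Lipschitz bijection.
\end{proof}

\section{An example with triply exponential distortion}

Theorem~\ref{thm:main2} follows from a ratio system that has no solution but comes extremely close to having one.

\begin{example}
Let $k\ge1$. Using the blocks of Section~\ref{sec:ratio}, impose
\[
 \xi_0=2,\qquad \xi_{j+1}=(\xi_j+1/\xi_j)/2\quad(0\le j<k),
\]
and add one product $\xi_k\cdot1\cdot1=1$. The resulting ratio system $\Gamma_k$ has $O(k)$ constraints. The real sequence $\xi_j^*$ defined by the recursion satisfies $(\xi_j^*-1)/(\xi_j^*+1)=3^{-2^j}$, so
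\[
 0<\xi_k^*-1\le\varepsilon_k:=3^{1-2^k}.
\]

In a weak solution, induction and block (d) show that $\xi_j\in\{\xi_j^*,\infty\}$ for every $j$. The last product forces $\xi_k=1$, which is impossible. So $\Gamma_k$ has no weak solution, and the associated sets $K,F$ are Lipschitz equivalent by Proposition~\ref{prop:suff}.

On the other hand, the values $\xi_j^*$ extend to a strong solution of all constraints but the last. Using the triple $(1,1,1)$ for the last one, we obtain an $\varepsilon_k$-solution.

There is an absolute constant $c_1$ such that, for $k\geq2$, the degrees and the numbers of terms of $P$ and $Q$ are at most $k^{c_1}$. Given a large $n$, take $k=\lfloor n^{1/c_1}\rfloor$. Then Theorem~\ref{thm:main2}(1) holds. By Proposition~\ref{prop:nec}, the bi-Lipschitz constant $C$ of any bijection from $K$ to $F$ satisfies
\[
 \log C\ge\frac{3^{2^k-1}}{c_0n}-n\ge\exp\exp\big(n^{1/(2c_1)}\big)
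\]
when $n$ is large. This proves Theorem~\ref{thm:main2}.
\end{example}

\end{document}
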